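# Lagrangian phase transitions for the quasi-potential of the 2D stochastic Navier-Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-potential $U_\delta$ of the two-dimensional Navier-Stokes equations, on a torus or in a smooth bounded domain with no-slip walls. The noise is white in time and has a spatial correlation parameter $\delta\ge0$. Brzeźniak, Cerrai and Freidlin showed that on the torus $U_0$ is the enstrophy. We prove that this is the only case in which $U_\delta$ is differentiable, and the only case in which it is convex. In all the others $U_\delta$ is analytic near the origin, but has a corner at a state that is reached by two different optimal paths. In particular, for space-time white noise this phase transition occurs in every smooth bounded domain, and it is caused by the wall.

## 1. Introduction

Let $\mathcal O$ be a square torus, or a smooth bounded domain of $\mathbb R^2$ with the no-slip (Dirichlet) condition. We consider the randomly forced Navier-Stokes equation
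$$du+\big(Au+B(u,u)\big)\,dt=\sqrt\varepsilon\,Q_\delta\,dw,\qquad Q_\delta=(I+\delta A^{\beta/2})^{-1},\quad\delta\ge0. \tag{1.1}$$
Here $A$ is the Stokes operator, $B$ is the convection term, and $w$ is a cylindrical Wiener process in the space $H$ of square integrable divergence free fields. The value $\delta=0$ corresponds to space-time white noise. The action functional and the quasi-potential are
$$S^\delta(u)=\frac12\int_{-\infty}^0\big|Q_\delta^{-1}\big(u'+Au+B(u,u)\big)\big|_H^2\,dt,$$
$$U_\delta(\phi)=\inf\{S^\delta(u):\ u(-\infty)=0,\ u(0)=\phi\}.$$
A minimizer is called an *instanton* for $\phi$. It describes the most likely history of a fluctuation that ends at $\phi$.

Brzeźniak, Cerrai and Freidlin [BCF] proved that instantons exist, that $U_\delta$ governs mean exit times for $\delta>0$, and that $U_\delta\to U_0$. They also found that
$$U_0(\phi)=|\nabla\phi|_{L^2}^2\qquad\text{on the torus}. \tag{1.2}$$
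This is an infinite-dimensional instance of [FW, Theorem IV.3.1], where the quasi-potential is identified with a smooth function through an orthogonal decomposition of the drift. Later work established large deviation principles for the invariant measures [BC, M], and in joint limits of weak noise and short correlation [CD, CP, BFZ]. These results identify the rate functions, but apart from (1.2) they say little about their shape. It is natural to ask whether some smooth functional replaces the enstrophy when there are walls, or when the noise is colored.

We show that none does. Put $E=D(A^{(1+\beta)/2})$ if $\delta>0$ and $E=D(A^{1/2})$ if $\delta=0$. This is the set on which $U_\delta$ is finite. The natural path space $\mathcal X$ is defined in Section 2.

**Theorem 1.1.** *Let $\delta\ge0$. Assume that $\beta>0$ in the periodic case, and that $0<\beta<\frac12$ in the Dirichlet case.*

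*(i) In a neighborhood of $0$ in $E$, the instanton is unique and $U_\delta$ is real analytic.*

*(ii) Exclude the case where $\mathcal O$ is the torus and $\delta=0$. Then there are $\phi,h\in E$ and $c>0$ such that $\phi$ has at least two instantons and, for all small $s>0$,*
$$U_\delta(\phi+sh)+U_\delta(\phi-sh)\le2U_\delta(\phi)-cs. \tag{1.3}$$
*Moreover, every instanton for $\phi+sh$ is at distance at least $c$ in $\mathcal X$ from every instanton for $\phi-sh$.*

*Hence $U_\delta$ is Gâteaux differentiable on $E$, or convex, only in the case (1.2).*

The restriction on $\beta$ in the Dirichlet case is the one under which $U_\delta$ is studied in [BCF].

Corners of quasi-potentials are familiar in finite dimension [GT, DD], and are called *Lagrangian phase transitions* in [B+2]. The closest result we know is due to Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim [B+1]. They proved that such a transition occurs for the one-dimensional boundary driven Burgers equation, by means of an exact static formula for its quasi-potential. See also [BKP] for other one-dimensional diffusive systems. For fluids, explicit instantons are known for special Langevin dynamics [BLZ], and symmetry breaking of instantons has been observed numerically [SGMG]. To our knowledge, Theorem 1.1 is the first proof of a Lagrangian phase transition for the Navier-Stokes equations.

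We have no formula for $U_\delta$, and no description of its minimizers at large amplitude. The proof avoids both. In Section 4 we show that a corner exists as soon as one critical point of the action has a direction of negative second variation and satisfies a transversality condition. This is a version of the classical relation between conjugate points and the cut locus (see [CS]). A Carleman estimate, of the kind introduced by Agmon and Nirenberg [AN], replaces the uniqueness theorem for the Hamiltonian flow. It also allows us to correct approximate critical points to exact ones.

It then remains to find unstable critical points. On the torus we use a Kolmogorov flow and a three-mode perturbation, in the spirit of Meshalkin and Sinai [MS]. The delicate case is white noise with walls, because the identity behind (1.2) fails only through a boundary term. There we construct a shear flow along the wall which carries a neutral wave of arbitrarily small cost. The wave generates an oscillating boundary layer. The Reynolds stress of this layer, which is responsible for the streaming described by Longuet-Higgins [LH], lowers the action.

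We do not determine the size of the set of corners. For $\delta=0$ our statements concern the variational problem above, and use no solution theory for (1.1).

## 2. Notation and preliminaries

We denote by $P$ the Leray projection onto $H$, so that $A=-P\Delta$ and $B(u,v)=P(u\cdot\nabla v)$. On the torus all fields have zero mean. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and set $V_s=D(A^{s/2})$, $V=V_1$ and $\nabla^\perp\psi=(\psi_y,-\psi_x)$. Time runs over $(-\infty,0]$ unless stated otherwise.

From now on we fix $\delta$ and drop it from the notation. If $\delta>0$ we put $\sigma=\beta$. If $\delta=0$ we put $\sigma=0$ and $\beta=\frac14$. Thus $E=V_{1+\sigma}$. We define
$$\mathcal W=\{u\in L^2(V_2):u'\in L^2(H)\},\qquad \mathcal X=\{u\in L^2(V_{2+\sigma}):u'\in L^2(V_\sigma)\},$$
and $\mathcal X_0=\{u\in\mathcal X:u(0)=0\}$. The space $\mathcal Y=L^2(V_\sigma)$ is given the norm $|Q^{-1}f|_{L^2(H)}$.

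We have $\mathcal X\subset C_b(E)\cap L^4(V_{3/2+\sigma})$. The operator $\partial_t+A:\mathcal X\to\mathcal Y$ is an isomorphism, and $h\mapsto e^{tA}h$ is bounded from $E$ to $\mathcal X$. By [BCF, Proposition 2.5] and, on the torus, [BC, Section 2],
$$|B(u,v)|_{V_s}\le c\,|u|_{V_{1+s}}|v|_{V_{1+s}},\qquad0<s\le\beta. \tag{2.1}$$
Put
$$\mathcal H(u)=u'+Au+B(u,u),\qquad \mathcal L_uv=v'+Av+B(u,v)+B(v,u).$$
We will use three facts.

**(F1)** By (2.1), $B$ is bounded from $\mathcal Z\times\mathcal Z$ to $\mathcal Y$, where $\mathcal Z=L^4(V_{1+\beta})$. The embedding $\mathcal X\subset\mathcal Z$ is compact on bounded time intervals. Hence $S=\frac12|\mathcal H|_{\mathcal Y}^2$ is a continuous polynomial on $\mathcal X$, and
$$D^2S(u)(v,v)=|\mathcal L_uv|_{\mathcal Y}^2+2\big(\mathcal H(u),B(v,v)\big)_{\mathcal Y} \tag{2.2}$$
is a compact perturbation of the coercive form $|v'+Av|^2_{\mathcal Y}$. Likewise $\mathcal L_u:\mathcal X\to\mathcal Y$ is a compact perturbation of $\partial_t+A$. It is injective by the energy estimate, so it is an isomorphism.

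**(F2)** If $u\in\mathcal W$ and $\mathcal H(u)\in\mathcal Y$, then $u\in\mathcal X$, with a bound depending on the two norms. Indeed, (2.1) and the regularity of $\partial_t+A$ improve the regularity in steps of $\frac12$ until $\sigma$ is reached. In the same way, $u\in\mathcal X$, $v\in\mathcal W$ and $\mathcal L_uv\in\mathcal Y$ imply $v\in\mathcal X$.

**(F3)** A path of finite action with $u(-\infty)=0$ belongs to $\mathcal W$, and its norm is bounded in terms of its action [BCF, Proposition A.1]. By (F2), the level sets of $S$ are bounded in $\mathcal X$. Moreover (see [BCF, Theorem 6.2] and [BC]),
$$U(\phi)=\min\{S(u):u\in\mathcal X,\ u(0)=\phi\},\qquad\phi\in E.$$

## 3. The quasi-potential and its instantons

We call $u\in\mathcal X$ an *extremal* if $DS(u)$ vanishes on $\mathcal X_0$. In that case $DS(u)v=\ell_u(v(0))$, where $\ell_u(h):=DS(u)(e^{tA}h)$. We call $\ell_u\in E^*$ the *momentum* of $u$. Every instanton is an extremal. Define
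$$\Sigma=\{\phi\in E:\ \phi\text{ has two instantons with different momenta}\}.$$
If $u$ is an instanton for $\phi$, the competitor $u+e^{tA}h$ gives
$$U(\phi+h)\le U(\phi)+\ell_u(h)+c|h|_E^2, \tag{3.1}$$
with $c$ uniform for $\phi$ and $h$ in bounded sets.

**Lemma 3.1.** *Let $\phi_n\to\phi$ in $E$, and let $u_n$ be an instanton for $\phi_n$. Then a subsequence converges in $\mathcal X$ to an instanton for $\phi$. In particular, $U$ is continuous on $E$.*

*Proof.* By (3.1) and (F3), along a subsequence $u_n\rightharpoonup u$ in $\mathcal X$. By (F1), $\mathcal H(u_n)\rightharpoonup\mathcal H(u)$ in $\mathcal Y$. Since
$$S(u)\le\liminf S(u_n)\le\limsup U(\phi_n)\le U(\phi)\le S(u),$$
the path $u$ is an instanton and $\mathcal H(u_n)\to\mathcal H(u)$ strongly. The difference $w_n=u_n-u$ satisfies
$$\tfrac d{dt}|w_n|^2+|w_n|_V^2\le c|u|_V^2|w_n|^2+c|\mathcal H(u_n)-\mathcal H(u)|^2 .$$
Hence $w_n\to0$ in $L^\infty(H)\cap L^2(H)$, and by interpolation in $\mathcal Z$. Therefore $(\partial_t+A)w_n\to0$ in $\mathcal Y$. ∎

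**Proposition 3.2.** *Assertion (i) of Theorem 1.1 holds. Moreover, every extremal of sufficiently small norm is an instanton.*

*Proof.* Let $\mathcal E(u)=DS(u)|_{\mathcal X_0}$. The polynomial map $u\mapsto(\mathcal E(u),u(0))\in\mathcal X_0^*\times E$ has an invertible differential at $0$. So each small $\phi$ is the endpoint of exactly one small extremal, which depends analytically on $\phi$. The only instanton for $0$ is $0$. By Lemma 3.1, all instantons for small $\phi$ are small, so they coincide with this extremal. ∎

**Lemma 3.3.** *Every $\phi\in\Sigma$ has the properties stated in Theorem 1.1(ii).*

*Proof.* Choose instantons $u_1,u_2$ for $\phi$, and $h\in E$, with $\ell_{u_1}(h)<\ell_{u_2}(h)$. Apply (3.1) to $(u_1,sh)$ and to $(u_2,-sh)$. The sum of the two inequalities gives (1.3).

Let $u_\pm$ be instantons for $\phi\pm sh$. Applying (3.1) also to $(u_\pm,\mp sh)$, we get
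$$\ell_{u_+}(h)\le\ell_{u_1}(h)+2cs,\qquad \ell_{u_-}(h)\ge\ell_{u_2}(h)-2cs.$$
Since $u\mapsto\ell_u(h)$ is Lipschitz on bounded sets, $u_+$ and $u_-$ stay a fixed distance apart. ∎

Thus we only have to prove that $\Sigma\ne\emptyset$.

## 4. The instanton equations

Let $C(u,p)=P[(\nabla p+\nabla p^T)u]$, so that $\langle B(u,v)+B(v,u),p\rangle=-\langle C(u,p),v\rangle$. The instanton equations are
$$u'+Au+B(u,u)=Q^2p,\qquad p'-Ap+C(u,p)=0,\qquad(u,p)\in\mathcal W\times\mathcal W. \tag{4.1}$$
For a solution, $u\in\mathcal X$ by (F2), and
$$DS(u)v=\int\langle p,\mathcal L_uv\rangle\,dt=\langle p(0),v(0)\rangle.$$
So $u$ is an extremal with momentum $p(0)$. By (2.2), its second variation is
$$\mathcal Q_{u,p}(v)=\int\Big(|Q^{-1}\mathcal L_uv|^2+2\langle p,B(v,v)\rangle\Big)dt. \tag{4.2}$$

**Definition 4.1.** A solution of (4.1) is *unstable* if $\mathcal Q_{u,p}(v)<0$ for some $v\in\mathcal X_0$. It is *transversal* if, for each $F\in L^2(H)$ with bounded support, the system
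$$\mathcal L_uv=Q^2q,\qquad q'-Aq+C(u,q)+C(v,p)=-F \tag{4.3}$$
has a solution $(v,q)\in\mathcal W\times\mathcal W$. No condition is imposed at $t=0$.

The proof of the next lemma is postponed to Appendix A.

**Lemma 4.2.** *Two solutions of (4.1) that agree at $t=0$ coincide.*

**Theorem 4.3.** *If (4.1) has a transversal unstable solution $(u,p)$, then $u(\tau)\in\overline\Sigma$ for some $\tau<0$.*

*Proof.* *Step 1.* For $s\le0$ put $(u_s,p_s)(t)=(u,p)(t+s)$. These are transversal solutions of (4.1). The curve $s\mapsto u_s$ is continuous in $\mathcal X$ and tends to $0$ as $s\to-\infty$.

By Proposition 3.2, $u_s$ is an instanton for very negative $s$. The path $u_0$ is not, being unstable. As $U$ is continuous, there is a largest $\tau<0$ for which $u_\tau$ is an instanton. Put $u^*=u_\tau$ and $\phi^*=u(\tau)$, and suppose by contradiction that $\phi^*\notin\overline\Sigma$.

We claim that $u^*$ is the only instanton for $\phi^*$. Any other one, $\tilde u$, has the same momentum $p(\tau)\in V$. Since $\tilde u\in L^2(L^\infty)$, the backward parabolic problem
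$$\tilde p'-A\tilde p+C(\tilde u,\tilde p)=0,\qquad \tilde p(0)=p(\tau),$$
has a solution in $\mathcal W$. For all $v\in\mathcal X$,
$$\int\langle\tilde p,\mathcal L_{\tilde u}v\rangle\,dt=\langle p(\tau),v(0)\rangle=\big(\mathcal H(\tilde u),\mathcal L_{\tilde u}v\big)_{\mathcal Y}.$$
As $\mathcal L_{\tilde u}$ is onto, $\mathcal H(\tilde u)=Q^2\tilde p$. Lemma 4.2 now gives $\tilde u=u^*$.

*Step 2.* If $(v,q)$ solves (4.3) at $(u_\tau,p_\tau)$, then $v\in\mathcal X$ by (F2). Integration by parts gives
$$D^2S(u^*)(v,w)=\int\langle F,w\rangle\,dt,\qquad w\in\mathcal X_0.$$
Hence $D\mathcal E(u^*):\mathcal X\to\mathcal X_0^*$ has dense range. Its restriction to $\mathcal X_0$ is Fredholm of index zero, by (F1), so $D\mathcal E(u^*)$ is onto.

It follows that the extremals near $u^*$ form a smooth manifold. On this manifold the endpoint map $u\mapsto u(0)-\phi^*$ is Fredholm of index zero. Let $\mathcal K\subset\mathcal X_0$ be the kernel of its differential at $u^*$, let $n=\dim\mathcal K$, and let $E'$ be the range. Write $E=\mathbb R^n\oplus E'$. There are coordinates $(\xi,\phi')\in\mathbb R^n\times E'$ on the manifold, centered at $u^*$, in which the endpoint map reads
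$$(\xi,\phi')\mapsto(\eta(\xi,\phi'),\phi').$$

Suppose that the derivative of the momentum along some $v\in\mathcal K$ vanishes. Then $D^2S(u^*)(v,w)=0$ for every $w\in\mathcal X$. So $v$ annihilates the range of $D\mathcal E(u^*)$, and $v=0$. After shrinking the chart, the momentum is therefore an injective function of $\xi$ for each fixed $\phi'$.

*Step 3.* By Step 1 and Lemma 3.1, there is $r>0$ such that, for $|\eta|,|\phi'|<r$, all instantons for $\phi^*+(\eta,\phi')$ lie in the chart. We may assume that these states are outside $\Sigma$. By Step 2 each of them has exactly one instanton, with coordinates $(\Xi(\eta,\phi'),\phi')$. The map $\Xi$ is continuous by Lemma 3.1, and
$$\Xi(0,0)=0,\qquad \eta(\Xi(\eta,\phi'),\phi')=\eta.$$

Choose an open ball $D\ni0$ in $\mathbb R^n$, and then $r'\in(0,r)$, such that $|\eta(\xi,\phi')|<r$ and $\Xi(0,\phi')\in D$ whenever $\xi\in D$ and $|\phi'|<r'$. For such $\phi'$, consider the set
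$$\{\xi\in D:\ \xi=\Xi(\eta(\xi,\phi'),\phi')\}.$$
It is nonempty and closed in $D$. It is also the intersection of $D$ with the image of the continuous injection $\Xi(\cdot,\phi')$, so it is open by invariance of domain. Hence it equals $D$.

Thus every extremal near $u^*$ is an instanton. This is false for $u_s$ with $s$ slightly larger than $\tau$. ∎

To construct transversal solutions we dilate the domain. Let $\mathcal O_\lambda=\lambda\mathcal O$ with $\lambda\ge1$. Under the change of variables $u(t,x)=\lambda\tilde u(\lambda^2t,\lambda x)$, the action becomes a constant multiple of $\frac12\int|N\mathcal H(\tilde u)|^2dt$ on $\mathcal O_\lambda$, where
$$N=I\quad(\delta=0),\qquad N=\rho+A^{\beta/2},\quad\rho=\delta^{-1}\lambda^{-\beta}\quad(\delta>0).$$
We may therefore work on $\mathcal O_\lambda$, with $N^{-1}$ in place of $Q$. In the periodic case we only use $\lambda=1$.

The norm of $\mathcal W$ is defined by $|u|_{\mathcal W}^2=\int(|u|^2+|Au|^2+|u'|^2)\,dt$. In the Dirichlet case, for $\rho\le1$,
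$$|\nabla^2v|\le c|Av|,\qquad|NPF|\le c|F|_{H^1}, \tag{4.4}$$
with $c$ independent of $\lambda$. The first bound is scale invariant. The second follows by rescaling the continuity of $P:H^\beta(\mathcal O)\to V_\beta$ [BCF, Proposition 2.1].

Put $J=I+N^{-2}$. Let $|\cdot|_*$ be the norm of $L^\infty$ if $\delta=0$, and of $L^2\cap L^\infty$ if $\delta>0$. The following result is also proved in Appendix A.

**Proposition 4.4.** *For each $M$ there are $\epsilon_0,c>0$, independent of $\lambda$, with the following property. Let $\bar u,\bar p\in\mathcal W$ be fields on $\mathcal O_\lambda$, and put*
$$r_1=\mathcal H(\bar u)-N^{-2}\bar p,\qquad r_2=\bar p'-A\bar p+C(\bar u,\bar p).$$
*Assume that, for some $0\le\epsilon\le\epsilon_0$ and all $t\le0$,*
$$|\bar u|_*+|\nabla\bar u|_*+|\nabla\bar p|_*\le Me^t,\qquad|r_1|+|Jr_2|\le\epsilon e^t. \tag{4.5}$$
*Then there is a transversal solution $(u,p)$ with $|u-\bar u|_{\mathcal W}+|p-\bar p|_{\mathcal W}\le c\epsilon$.*

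## 5. Periodic boundary conditions

**Proposition 5.1.** *On the torus, $\Sigma\ne\emptyset$ for all $\delta>0$ and $\beta>0$.*

*Proof.* After a dilation, which changes $\delta$, the period is $2\pi$. For a large integer $K$ put
$$n=1+\delta K^\beta,\qquad b(t)=K^2n^{-1/2}e^{K^2t},\qquad u=(2b\cos Ky,0),\qquad p=2K^2n^2u.$$
This pair solves (4.1). It is transversal by Proposition 4.4 with $\epsilon=0$. By Theorem 4.3, it is enough to show that it is unstable.

Let $v$ have compact support in $t<0$, and put $\mathcal I=B(u,v)+B(v,u)$. Polarizing the identity $\langle B(w,w),Aw\rangle=0$ gives $\langle B(v,v),Au\rangle=-\langle\mathcal I,Av\rangle$. Hence
$$\mathcal Q_{u,p}(v)=\int\Big(|Q^{-1}(v'-Av+\mathcal I)|^2+4\langle(Q^{-2}-n^2)\mathcal I,Av\rangle\Big)dt .$$
Let $v$ have vorticity $\operatorname{Re}\sum_j\omega_j(t)e^{i(x+(1+jK)y)}$, and set
$$\mu_j=1+(1+jK)^2,\qquad n_j=1+\delta\mu_j^{\beta/2},\qquad d_j=1-K^2/\mu_j.$$
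The vorticity of $\mathcal I$ has coefficients $I_j=ib(d_{j-1}\omega_{j-1}+d_{j+1}\omega_{j+1})$. So, up to a positive factor, $\mathcal Q_{u,p}(v)$ equals
$$\int\sum_j\Big(\frac{n_j^2}{\mu_j}|\omega_j'-\mu_j\omega_j+I_j|^2+4(n_j^2-n^2)\operatorname{Re}(I_j\bar\omega_j)\Big)dt. \tag{5.1}$$

Fix real functions $\xi,\alpha\in C_c^\infty(-\infty,0)$ of the variable $s=K^2t$, and let a dot denote $d/ds$. We take
$$\omega_0=K^3\dot\xi/d_0,\qquad\omega_{\pm1}=-ib(K\xi\pm\alpha),\qquad\omega_j=0\ \ (|j|\ge2).$$
As $K\to\infty$ we have $\mu_{\pm1}=K^2\pm2K+2$ and $d_{\pm1}=\pm2/K+O(K^{-2})$. Thus
$$\omega_0=O(K),\qquad I_0=O(b^2/K),\qquad I_{\pm2}=O(b^2).$$
The indices $j=0,\pm2$ therefore contribute $O(K^6+nK^4)=o(nK^6)$ to the integrand of (5.1). For $j=\pm1$ we have
$$\omega_{\pm1}'-\mu_{\pm1}\omega_{\pm1}+I_{\pm1}=\mp ibK^2(\dot\alpha-2\xi)+O(bK),$$
$$\operatorname{Re}(I_{\pm1}\bar\omega_{\pm1})=-b^2K^3\dot\xi\,(K\xi\pm\alpha).$$
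By Taylor's formula,
$$n_1^2+n_{-1}^2-2n^2=(4\beta^2+o(1))\,n^2K^{-2},\qquad n_1^2-n_{-1}^2=(4\beta+o(1))\,n^2K^{-1}.$$
Since $n^2K^2b^2=nK^6e^{2s}$, the expression (5.1) equals
$$2nK^4\Big(\int e^{2s}\big[(\dot\alpha-2\xi)^2-8\beta^2\xi\dot\xi-8\beta\alpha\dot\xi\big]ds+o(1)\Big).$$

Choose $\xi=e^{-s}\chi(s/T)$ with $0\neq\chi\in C_c^\infty(-\infty,0)$, and $\alpha=-(2+4\beta)\xi$. The last integral is then
$$-(8\beta^2+16\beta)\,T|\chi|_{L^2}^2+O(1).$$
We fix $T$ so that it is negative, and then take $K$ large. ∎

## 6. Dirichlet boundary conditions

We begin with white noise. In the half-plane $\{y>0\}$, let $g(t,y)$ be odd in $y$ and solve $g_t+g_{yy}=0$. Then
$$u_g=(g,0),\qquad p_g=(-2g_{yy},0)$$
solve the instanton equations, with $B(u_g,u_g)=0$ and
$$(\nabla p_g+\nabla p_g^T)u_g=\nabla\Pi,\qquad\Pi=-2\int_0^ygg_{yyy}\,dy'.$$
The key point is that some of these shear flows are unstable. This is proved in Appendix B.

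**Lemma 6.1.** *There are a finite sum $g=\sum_jc_je^{\kappa_j^2t}\sin\kappa_jy$, with $\kappa_j\ge1$, and functions $\Psi,\pi\in C_c^\infty((-\infty,0)\times\mathbb R\times[0,\infty))$, with $\Psi=\Psi_y=0$ on $\{y=0\}$, such that $v=\nabla^\perp\Psi$ satisfies*
$$\iint\Big(|v_t-\Delta v+u_g\cdot\nabla v+v\cdot\nabla u_g+\nabla\pi|^2+2p_g\cdot(v\cdot\nabla v)\Big)<0. \tag{6.1}$$

**Proposition 6.2.** *If $\delta=0$, then $\Sigma\ne\emptyset$ in every smooth bounded domain.*

*Proof.* Take $g,\Psi,\pi$ from Lemma 6.1. Let $\psi_1=\int_0^yg$ and $\psi_2=-2\int_0^yg_{yy}$ be the stream functions of $u_g$ and $p_g$. They vanish on the wall together with their gradients. The functions $\psi_1,\psi_2,\Pi$ and all their derivatives are $O(e^t)$, uniformly in space. For $\Pi$ this holds because $gg_{yyy}$ is a finite sum of sines.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put $\chi_\Lambda=\chi(\log|(x,y)|/\log\Lambda)$. As $\Lambda\to\infty$, all derivatives of $\chi_\Lambda$ of order at least one are bounded and tend to $0$ in $L^2(\mathbb R^2)$.

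Set $\bar u=\nabla^\perp(\chi_\Lambda\psi_1)$ and $\bar p=\nabla^\perp(\chi_\Lambda\psi_2)$. They satisfy the first bound in (4.5), with $M$ independent of $\Lambda$. After cancellation, every term of
$$\bar u_t-\Delta\bar u+\bar u\cdot\nabla\bar u-\bar p\qquad\text{and}\qquad\bar p_t+\Delta\bar p+(\nabla\bar p+\nabla\bar p^T)\bar u-\nabla(\chi_\Lambda^2\Pi) \tag{6.2}$$
contains a derivative of $\chi_\Lambda$. Given $\epsilon>0$, we can thus fix $\Lambda$ so that the $L^2$ norms of (6.2) are at most $\epsilon e^t/6$, and $\chi_\Lambda=1$ near the support of $\Psi$ and $\pi$.

Place the origin at a point of $\partial\mathcal O$, with the $y$-axis along the inner normal. Near the origin $\mathcal O_\lambda=\{y>\Gamma_\lambda(x)\}$, and $\Gamma_\lambda\to0$ in $C^\infty_{\rm loc}$ as $\lambda\to\infty$. Compose the compactly supported functions $\chi_\Lambda\psi_1$, $\chi_\Lambda\psi_2$, $\chi_\Lambda^2\Pi$, $\Psi$ and $\pi$ with the map $(x,y)\mapsto(x,y-\Gamma_\lambda(x))$. This defines $\bar u,\bar p\in\mathcal W$ and $v\in\mathcal X_0$ on $\mathcal O_\lambda$.

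For large $\lambda$, (4.5) holds with $M$ replaced by $2M$. Since $P$ is a contraction that annihilates gradients, (6.1) gives $\mathcal Q_{\bar u,\bar p}(v)\le-c_0$, where $c_0>0$ is independent of $\epsilon$ and $\lambda$. The transversal solution given by Proposition 4.4 satisfies $\mathcal Q_{u,p}(v)\le-c_0+c\epsilon$, with $c$ independent of $\epsilon$ and $\lambda$. For small $\epsilon$ it is unstable, and Theorem 4.3 applies. ∎

**Remark 6.3.** The $L^2$ norm is invariant under our dilation, and the support of $\bar u$ in $\mathcal O$ shrinks to a point. Hence, for each $x_0\in\partial\mathcal O$ and $r>0$, there is $\phi\in\Sigma$ with $|\phi|_{L^2(\mathcal O\setminus B(x_0,r))}<r$.

For colored noise we can work in the interior. We use the fact that $(-\Delta)^\beta g$ is not controlled by the local values of $g$, a form of the anti-locality of [SG].

**Proposition 6.4.** *If $\delta>0$ and $0<\beta<\frac12$, then $\Sigma\ne\emptyset$ in every smooth bounded domain.*

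*Proof.* *Step 1.* In the plane let $e_\kappa=e^{\kappa^2t}\nabla^\perp J_0(\kappa|x|)$, where $J_0$ is the Bessel function. For $a\in C_c^\infty(1,2)$ put
$$g_a=\int a(\kappa)e_\kappa\,d\kappa,\qquad p_a=2(-\Delta)^{1+\beta}g_a=2\int\kappa^{2+2\beta}a(\kappa)e_\kappa\,d\kappa.$$
These fields have radial stream functions of Schwartz class, with seminorms $O(e^t)$. They solve the instanton equations with $N=(-\Delta)^{\beta/2}$, since both nonlinear terms are radial fields, and hence gradients.

Choose $v=\nabla^\perp\Psi$, with $\Psi\in C_c^\infty((-1,0)\times\mathbb R^2)$, such that the functional
$$T(p)=\iint p\cdot(v\cdot\nabla v)=-\iint v\otimes v:\nabla p$$
does not vanish at $e_1$. This is possible because the symmetric gradient of $e_1$ is not zero: take $\Psi$ localized and rapidly oscillating in an eigendirection. Let $G$ be a closed cylinder containing the support of $v$.

We claim that $T(p_a)$ is unbounded on $\{a:|g_a|_{C^2(G)}\le1\}$. Otherwise the Hahn-Banach theorem gives $T_1\in C^2(G)^*$ with $T(p_a)=T_1(g_a)$ for all $a$. Then
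$$2\kappa^{2+2\beta}T(e_\kappa)=T_1(e_\kappa),\qquad1<\kappa<2.$$
Both $T(e_\kappa)$ and $T_1(e_\kappa)$ are entire in $\kappa$, and the first is not identically zero. So $\kappa^{2\beta}$ would agree on $(0,\infty)$ with a function meromorphic in $\mathbb C$. This is impossible for $0<2\beta<1$.

*Step 2.* Place the origin inside $\mathcal O$, and let $\chi\in C_c^\infty(\mathcal O)$ equal $1$ near it. For a field $f=\nabla^\perp\psi$ with $\psi$ of Schwartz class, write $[f]=\nabla^\perp(\chi(\cdot/\lambda)\psi)$. Put $\bar u=[g_a]$ and $\bar p=[p_a]$ on $\mathcal O_\lambda$.

If $|g_a|_{C^2(G)}\le1$, then (4.4) bounds the first term of $\mathcal Q_{\bar u,\bar p}(v)$ by a constant independent of $a$ and of large $\lambda$. By Step 1 we can fix $a$ so that $\mathcal Q_{\bar u,\bar p}(v)\le-1$ for all large $\lambda$.

The first bound in (4.5) holds uniformly in $\lambda$. The errors produced by the cutoff are $o(1)e^t$ in $L^1\cap L^2$. By (A.2) below, $|Jr_2|=o(1)e^t$. To obtain the same bound for $r_1$, we must show that
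$$|N^{-2}\bar p-[-2\Delta g_a]|=o(1)e^t. \tag{6.3}$$

Let $f=2(1-\Delta)(-\Delta)^\beta g_a$. On compactly supported divergence free fields $A$ acts as $-\Delta$. Hence $N^{-2}\bar p=m_\rho(A)[f]$ up to an error $o(1)e^t$, where
$$m_\rho(s)=\frac{s}{(1+s)(\rho+s^{\beta/2})^2}\longrightarrow m_0(s)=\frac{s^{1-\beta}}{1+s}$$
uniformly on $[0,\infty)$ as $\rho\to0$. For each $j$, the field $(1+A)^j[(1-\Delta)^{-j}f]-[f]$ has norm $o(1)e^t$. Therefore so does $(1+A)^{-j}[f]-[(1-\Delta)^{-j}f]$. Since $m_0$ is a uniform limit of polynomials in $(1+s)^{-1}$, and $m_0(-\Delta)f=-2\Delta g_a$, we obtain (6.3).

Thus (4.5) holds with $\epsilon\to0$ as $\lambda\to\infty$. By (4.4), the solution given by Proposition 4.4 satisfies $\mathcal Q_{u,p}(v)\le-1+c\epsilon$. We conclude by Theorem 4.3. ∎

Theorem 1.1 follows from Proposition 3.2, Lemma 3.3 and Propositions 5.1, 6.2 and 6.4.

## 7. Application to the invariant measures

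Consider the torus, with $\delta>0$ and $\beta>1$. Brzeźniak and Cerrai [BC] proved that the invariant measures $\mu_\varepsilon$ of (1.1) satisfy a large deviation principle in $H$, with good rate function $U_\delta$. Let $B_r(\phi)$ denote the closed ball in $H$ of center $\phi$ and radius $r$.

**Corollary 7.1.** *The rate function of $\{\mu_\varepsilon\}$ is neither convex nor Gâteaux differentiable on its domain. There are $\phi,k\in E$ and $r,c>0$ such that, for all small $\varepsilon$,*
$$\mu_\varepsilon(B_r(\phi))^2\le e^{-c/\varepsilon}\,\mu_\varepsilon(B_r(\phi+k))\,\mu_\varepsilon(B_r(\phi-k)).$$
*In particular, $\mu_\varepsilon$ is not log-concave.*

*Proof.* Take $k=sh$ in (1.3). By lower semi-continuity in $H$, for small $r$ we have
$$2\inf_{B_r(\phi)}U_\delta>U_\delta(\phi+k)+U_\delta(\phi-k).$$
Apply the large deviation upper bound to $B_r(\phi)$, and the lower bound to the other two balls. ∎

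## Appendix A. Proofs of some auxiliary results

Let $\mathcal A$ be self-adjoint on a Hilbert space $\mathbf H$, and put $\|z\|_1^2=|z|^2+\langle|\mathcal A|z,z\rangle$.

**Lemma A.1.** *Let $0<m\in L^1\cap L^2(-\infty,T)$, and define $\Phi$ by*
$$\Phi''=m^2+3m+2m\Phi',\qquad \Phi'(-\infty)=0,\qquad \Phi(T)=0.$$
*Assume that $z,z',\mathcal Az\in L^2(-\infty,T;\mathbf H)$, that $z(T)=0$, and that $|z'+\mathcal Az|\le\sqrt m\,\|z\|_1+F$. Then*
$$\int me^{2\Phi}|z|^2dt\le2\int e^{2\Phi}F^2dt. \tag{A.1}$$

*Proof.* The function $\Phi'$ is nonnegative and bounded. Put $y=e^\Phi z$ and $a=|(\mathcal A-\Phi')y|$. Expanding the square and integrating by parts,
$$\int e^{2\Phi}|z'+\mathcal Az|^2=\int|y'+(\mathcal A-\Phi')y|^2\ge\int\big(a^2+\Phi''|y|^2\big).$$
On the other hand, $\|y\|_1^2\le(1+\Phi')|y|^2+a|y|$. Hence
$$e^{2\Phi}|z'+\mathcal Az|^2\le a^2+(m^2+2m+2m\Phi')|y|^2+2e^{2\Phi}F^2 .$$
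The two inequalities give (A.1). ∎

*Proof of Lemma 4.2.* Let $(v,q)$ be the difference of two solutions $(u_i,p_i)$. Then $v'+Av=Q^2q+G_1$ and $q'-Aq=G_2$, where
$$|G_1|+|G_2|\le k(t)\big(|v|_V+|q|_V\big),\qquad k=c\big(|u_1|_{V_{3/2}}+|u_2|_{V_{3/2}}+|p_2|_{V_{3/2}}\big)\in L^2\cap L^4.$$
The field $r=v-\frac12Q^2A^{-1}q$ satisfies $r'+Ar=G_1-\frac12Q^2A^{-1}G_2$. Apply Lemma A.1 to $z=(r,q)$, with $\mathcal A=\operatorname{diag}(A,-A)$, $m=ck^2+e^t$ and $F=0$. ∎

*Proof of Proposition 4.4.* All constants below are independent of $\lambda$.

*Step 1.* We first note that
$$|J\zeta|_{L^2+L^\infty}\le c|\zeta|,\qquad|\nabla J\zeta|\le c|\zeta|_{H^1},\qquad|JPF|\le c|F|_{L^1\cap L^2}. \tag{A.2}$$
This is clear if $\delta=0$, and in the periodic case. In the remaining case we use $N^{-2}\le A^{-\beta}$ and the scale invariant inequality $|\zeta|_{L^s}\le c|A^\beta\zeta|$, where $\frac1s=\frac12-\beta$. The third bound follows from the first by duality.

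We look for
$$u=\bar u+e^{t/4}z_1,\qquad p=\bar p+e^{t/2}J^{-1}z_2.$$
For $z=(z_1,z_2)$, with values in $\mathbf H=H\times H$, the equations become
$$z'+\mathcal Az+K(t)z=-\big(e^{-t/4}r_1,\,e^{-t/2}Jr_2\big)-e^{t/4}\mathcal B(z,z). \tag{A.3}$$
Here $\mathcal A=\operatorname{diag}(A+\frac14,\frac12-A)$ and $\mathcal B(z,z)=\big(B(z_1,z_1),JC(z_1,J^{-1}z_2)\big)$. The two components of $Kz$ are
$$B(\bar u,z_1)+B(z_1,\bar u)-e^{t/4}N^{-2}J^{-1}z_2,\qquad JC(\bar u,J^{-1}z_2)+e^{-t/4}JC(z_1,\bar p).$$
The operators $J^{-1}$ and $N^{-2}J^{-1}$ are contractions commuting with $A$. By (4.5), and by (A.2) when $\delta>0$,
$$|K(t)z|+|K(t)^*z|\le ce^{t/4}\|z\|_1 .$$
Moreover, $\mathcal W\subset L^\infty(H^1)\cap L^2(H^2)$ by (4.4). With (A.2), this shows that $\mathcal B$ is a bounded bilinear map on $\mathcal W\times\mathcal W$ with values in $L^2(\mathbf H)$.

*Step 2.* Let $\mathcal F$ be the space of functions $F$ with $e^{-t/4}F\in L^2(\mathbf H)$. We construct a bounded right inverse $R:\mathcal F\to\mathcal W\times\mathcal W$ of $\mathcal D=\partial_t+\mathcal A+K$.

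Extend $K$ and $F$ by zero to $t>0$. Apply Lemma A.1 to $-\mathcal A$, with $T=1$ and $m=ce^{t/2}$. For this $m$ the function $\Phi$ is bounded, so
$$\int e^{t/2}|\zeta|^2\le c\int|\mathcal D^*\zeta|^2,\qquad\zeta\in C_c^\infty((-\infty,1);D(\mathcal A)).$$
By the Riesz theorem there is $z\in L^2(-\infty,1;\mathbf H)$, depending linearly on $F$, such that $\mathcal Dz=F$ weakly and $|z|_{L^2}\le c|F|_{\mathcal F}$.

Let $\theta(t)$ be a smooth cutoff, equal to $1$ for $t\le0$ and to $0$ for $t\geq\frac12$. On the whole line,
$$(\theta z)'+\mathcal A\theta z=F-Kz+\theta'z.$$
By the bound on $K^*$, the right hand side is bounded in $L^2(V'\times V')$. Since $|i\tau+s|\ge|s|$ for real $\tau$ and $s$, the Fourier transform in time bounds $\theta z$ in $L^2(V\times V)$. By the bound on $K$, the right hand side is then bounded in $L^2(\mathbf H)$. The same argument now bounds $z$ in $\mathcal W\times\mathcal W$. We put $RF=z|_{t\le0}$.

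*Step 3.* The first term on the right of (A.3) has norm $O(\epsilon)$ in $\mathcal F$. The second is a bounded quadratic map into $\mathcal F$. For small $\epsilon$, the contraction principle gives a solution $z^*$ of norm $O(\epsilon)$.

The linearization of (A.3) at $z^*$ is $\mathcal D+\mathcal P$, where $\mathcal P:\mathcal W\times\mathcal W\to\mathcal F$ has norm $O(\epsilon)$. It has the right inverse $R(I+\mathcal PR)^{-1}$. Undoing the change of unknowns, we can solve (4.3) for every $F$ with bounded support. ∎

## Appendix B. Proof of Lemma 6.1

We first use perturbations that are periodic in $x$. Let $\psi(t,y)$ and $\varpi(t,y)$ be complex valued, with $\psi=\psi_y=0$ at $y=0$. Put
$$\Psi=\operatorname{Re}(\psi e^{ikx}),\qquad\pi=\operatorname{Re}\big((ik)^{-1}\varpi e^{ikx}\big),\qquad\gamma=kg.$$
The second term of (6.1) equals $4\iint g_{yyy}v_1v_2$. Twice the mean in $x$ of the expression in (6.1) is therefore
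$$\mathcal G=\iint\Big(|F_1|^2+|F_2|^2-4\gamma_{yyy}\operatorname{Im}(\bar\psi\psi_y)\Big)dy\,dt, \tag{B.1}$$
where
$$F_1=\psi_{yt}-(\partial_y^2-k^2)\psi_y+i(\gamma\psi_y-\gamma_y\psi)+\varpi,$$
$$F_2=k\big(\psi_t-(\partial_y^2-k^2)\psi+i\gamma\psi\big)+k^{-1}\varpi_y .$$

### Step 1. The boundary layer

We construct three functions:

- $a\in C_c^\infty(-\infty,0)$;
- $w\in C_c^\infty((-\infty,0)\times[0,\infty))$, with $w(t,0)=0$ and $w_y(t,0)=-a(t)$;
- a solution $G$ of $G_t+G_{yy}=0$ on $\{t\le0\}$, odd and of Schwartz class in $y$.

They will be such that $\varphi=ay+w$ satisfies
$$\mathcal G_0=\iint\Big(|w_{yt}-w_{yyy}+i(G\varphi_y-G_y\varphi)|^2-4G_{yyy}\operatorname{Im}(\bar\varphi\varphi_y)\Big)dy\,dt<0. \tag{B.2}$$

Take $0\ne b\in C_c^\infty(1,2)$ and $\mu=\sqrt{i\tau}$ with $\operatorname{Re}\mu>0$. Put
$$a_0=\int b(\tau)e^{i\tau t}d\tau,\qquad w_0=\int b(\tau)e^{i\tau t}\,\frac{e^{-\mu y}-1}\mu\,d\tau,\qquad\varphi_0=a_0y+w_0 .$$
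Then $\partial_yw_0$ solves the heat equation and decays exponentially in $y$. All three functions decay rapidly in $t$. Since $\mu/\bar\mu=i$ and $(\mu+\bar\mu)^2=2\tau$,
$$\operatorname{Im}\int_0^\infty y\,\overline{\Big(y+\frac{e^{-\mu y}-1}\mu\Big)}\,\mu e^{-\mu y}\,dy=\operatorname{Im}\Big(\frac2{i\tau}+\frac i{2\tau}-\frac1\tau\Big)=-\frac3{2\tau}.$$
By Plancherel's theorem,
$$\Gamma:=\iint y\operatorname{Im}(\bar\varphi_0\,\partial_y^2\varphi_0)\,dy\,dt<0 .$$

Let $G_0$ be an odd Schwartz solution of the backward heat equation on $\{t\le2\}$, with $\partial_y^3G_0(0,0)=1$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. For large $R$ put
$$a=\chi(t/R^2)a_0,\qquad w=\chi(t/R^2)w_0,\qquad G=R^{-5}G_0(t/R^2,y/R).$$
We estimate the three parts of (B.2).

- The norm of $w_{yt}-w_{yyy}=R^{-2}\chi'(t/R^2)\,\partial_yw_0$ in $L^2$ is $O(R^{-j})$ for every $j$.
- The quantity $|\varphi_y|+|\varphi|/y$ is bounded by a fixed rapidly decreasing function of $t$. Hence $\iint|G\varphi_y-G_y\varphi|^2=O(R^{-9})$.
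- After integration by parts, the last term is $4\iint G_{yy}\operatorname{Im}(\bar\varphi\varphi_{yy})$. Here $R^8G_{yy}\to y$ pointwise, and $|R^8G_{yy}|\le cy$.

By dominated convergence, $\mathcal G_0=4\Gamma R^{-8}+o(R^{-8})$. We fix $R$ so that this is negative.

Next replace $w$ by $\chi(y/R')w$. Since $w$ and $w_t$ are bounded, this changes $w_{yt}-w_{yyy}$ by $O(R'^{-1/2})$ in $L^2$. The other terms converge as $R'\to\infty$. So (B.2) persists for large $R'$. A translation of time by $2R^2$ completes the step.

### Step 2. A neutral wave

Fix a smooth function $\Theta$ on $[0,\infty)$ such that $\Theta(Y)=Y$ on $[0,1]$, $\Theta>0$ on $(0,2]$, and $\Theta$ is affine and strictly decreasing on $[2,\infty)$. Let $Y_*>2$ be its positive zero. The potential $\mathcal V=\Theta''/\Theta$ is smooth and supported in $[1,2]$.

Consider the form $\int(f'^2+\mathcal Vf^2)$ on $H_0^1(0,\infty)$. It vanishes at $\Theta1_{[0,Y_*]}$. This function is not $C^1$, so it cannot be a minimizer, and the form takes negative values. Hence there are $\kappa>0$ and a ground state $f_0>0$ with
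$$f_0''=(\kappa^2+\mathcal V)f_0,\qquad f_0(0)=0,\qquad f_0'(0)=1.$$
It is a multiple of $e^{-\kappa Y}$ for $Y\ge2$.

For small $d>0$, let $j_d$ be a standard even mollifier of width $d$, centered at $Y_*$. Let $f_1$ solve
$$f_1''-(\kappa^2+\mathcal V)f_1=\mathcal Vf_0/\Theta-c_dj_d,\qquad f_1(0)=f_1'(0)=0,$$
where $c_d$ is chosen so that the right hand side is orthogonal to $f_0$. Since $f_0(Y_*)>0$, the constant $c_d$ is bounded as $d\to0$.

The Wronskian of $f_0$ and $f_1$ vanishes beyond $Y_*+d$, so $f_1$ is a multiple of $f_0$ there. Consequently
$$f_1=0\text{ on }[0,1],\qquad|f_1|+|f_1'|\le ce^{-\kappa Y},\qquad|f_1|_{H^3}\le cd^{-3/2}.$$
Put $\eta(Y)=c_d\int_0^Y\Theta j_d$. The function $\Theta j_d$ is odd about $Y_*$. So $\eta$ is supported in $\{|Y-Y_*|\le d\}$, and $|\eta|_{L^2}^2=O(d^3)$.

### Step 3. Matching

Let $\Theta(s,Y)$, for $s\le0$, be the backward heat evolution of the odd extension of $\Theta$. Its $Y$-derivatives of order at least one are bounded, and $|\Theta(s,\cdot)-\Theta|_{C^1}\le c|s|$. For large $L$ set
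$$Y=y/L,\qquad k=\kappa/L,\qquad\Omega=L^{3/4},\qquad d=L^{-1/2},$$
and
$$\gamma=G+\Omega\,\Theta(t/L^2,Y),\qquad f=af_0(Y)+i\Omega^{-1}a'f_1(Y),\qquad\psi=Lf+w,$$
$$\varpi=-a'f_0'-i\Omega(\Theta f_Y-\Theta'f)+a'\eta.$$
In the last line $\Theta=\Theta(Y)$. Then $\gamma$ is an odd solution of the backward heat equation, and $\psi=\psi_y=0$ at $y=0$. The equations for $f_0$ and $f_1$ give
$$\varpi_Y=-\kappa^2(a'f_0+i\Omega\Theta f). \tag{B.3}$$

We show that $\mathcal G\to\mathcal G_0$ as $L\to\infty$. All norms below are taken in $L^2(dy\,dt)$.

First keep in $F_1$ and $F_2$ only the pressure and the inviscid terms generated by $Lf$ and the frozen profile $\Omega\Theta(Y)$. By (B.3), these add up to
$$i\Omega^{-1}a''f_1'+a'\eta\qquad\text{and}\qquad i\kappa\Omega^{-1}a''f_1,$$
respectively. Their squared norms are $O(L\Omega^{-2}+Ld^3)=O(L^{-1/2})$. The remaining terms behave as follows.

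- The function $f$ is bounded in $H^3(dY)$, so the viscous terms acting on $Lf$ have norm $O(L^{-3/2})$.
- Unfreezing $\Theta$ in the terms acting on $Lf$ adds an error of norm $O(\Omega L^{-3/2})$.
- On the support of $w$, the function $\Omega\Theta(t/L^2,y/L)$ and its $y$-derivative are $O(\Omega/L)$.
- We have $Lf\to ay$ and $f_Y\to a$ pointwise, with $|Lf|\le cy$ and $|f_Y|\le c$. So the terms containing $G$ in $F_1$, and in the last integral of (B.1), converge to those of (B.2).
- The other terms containing $w$ or $G$, apart from $w_{yt}-w_{yyy}$, carry a factor $k\to0$.
- The contribution of $\Omega\Theta$ to the last integral of (B.1) is $O(\Omega L^{-3}\cdot L^2)=O(L^{-1/4})$.

Hence $\mathcal G\to\mathcal G_0$. We fix $L$ such that $\mathcal G<0$, and put $g=\gamma/k$.

### Step 4. Localization

The functions $\psi$ and $\varpi$ decay exponentially in $y$, while $g$ grows at most linearly. We may therefore cut off $\psi$ and $\varpi$ at large $y$ and keep $\mathcal G<0$. Next multiply $\Psi$ and $\pi$ by $\chi(x/R'')$. The left hand side of (6.1) becomes
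$$R''\big(\tfrac12|\chi|_{L^2}^2\,\mathcal G+o(1)\big),$$
which is negative for large $R''$.

The inequality (6.1) now involves $g$ only on a compact set, and it is stable under small $C^3$ perturbations of $g$ there. By cutting off $g(0,\cdot)$, we can replace $g$ by an odd Schwartz solution of the backward heat equation.

Such a solution is a limit, in $C^3$ of the compact set, of finite combinations of the functions $e^{\kappa^2t}\sin\kappa y$ with $\kappa\ge1$. Indeed, a continuous functional that annihilates these functions annihilates them for all real $\kappa$, by analyticity. By Fourier inversion it annihilates $g$. The Hahn-Banach theorem completes the proof. ∎

## References

[AN] S. Agmon, L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967).

[BFZ] R. Bai, C. Feng, H. Zhao, *Variational exponential estimates and stationary large deviations for SPDEs*, arXiv:2611.05830.

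[B+1] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, *Action functional and quasi-potential for the Burgers equation in a bounded interval*, Comm. Pure Appl. Math. 64 (2011).

[B+2] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, *Lagrangian phase transitions in nonequilibrium thermodynamic systems*, arXiv:1005.1489.

[BLZ] F. Bouchet, J. Laurie, O. Zaboronski, *Langevin dynamics, large deviations and instantons for the quasi-geostrophic model and two-dimensional Euler equations*, arXiv:1403.0216.

[BC] Z. Brzeźniak, S. Cerrai, *Large deviations principle for the invariant measures of the 2D stochastic Navier-Stokes equations on a torus*, J. Funct. Anal. 273 (2017).

[BCF] Z. Brzeźniak, S. Cerrai, M. Freidlin, *Quasipotential and exit time for 2D stochastic Navier-Stokes equations driven by space time white noise*, Probab. Theory Related Fields 162 (2015). Numbering as in arXiv:1401.6299.

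[BKP] G. Bunin, Y. Kafri, D. Podolsky, *Non differentiable large-deviation functionals in boundary-driven diffusive systems*, arXiv:1207.6117.

[CS] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.

[CD] S. Cerrai, A. Debussche, *Large deviations for the two-dimensional stochastic Navier-Stokes equation with vanishing noise correlation*, arXiv:1603.02527.

[CP] S. Cerrai, N. Paskal, *Large deviations principle for the invariant measures of the 2D stochastic Navier-Stokes equations with vanishing noise correlation*, arXiv:2012.14953.

[DD] M. V. Day, T. A. Darden, *Some regularity results on the Ventcel-Freidlin quasi-potential function*, Appl. Math. Optim. 13 (1985).

[FW] M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.

[GT] R. Graham, T. Tél, *Weak-noise limit of Fokker-Planck models and nondifferentiable potentials for dissipative dynamical systems*, Phys. Rev. A 31 (1985).

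[LH] M. S. Longuet-Higgins, *Mass transport in water waves*, Philos. Trans. Roy. Soc. A 245 (1953).

[M] D. Martirosyan, *Large deviations for invariant measures of white-forced 2D Navier-Stokes equation*, arXiv:1602.06605.

[MS] L. D. Meshalkin, Ya. G. Sinai, *Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid*, J. Appl. Math. Mech. 25 (1961).

[SGMG] T. Schorlepp, T. Grafke, S. May, R. Grauer, *Spontaneous symmetry breaking for extreme vorticity and strain in the 3D Navier-Stokes equations*, arXiv:2107.06153.

[SG] I. E. Segal, R. W. Goodman, *Anti-locality of certain Lorentz-invariant operators*, J. Math. Mech. 14 (1965).
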